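\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{longtable}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{wrn}[thm]{Warning}
\newtheorem{nul}[thm]{}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
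\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\UT}{UT}

\title{Nilpotent groups of maps into a fixed loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the subgroups of the groups $[X,\Omega P]$ when the space $P$ is fixed and the finite connected complex $X$ varies. By a theorem of G.~W.~Whitehead, these subgroups are nilpotent. We prove converses to this theorem. For instance, the groups that occur for $P=S^2\vee S^2$ are exactly the finitely generated nilpotent groups. The main results are: (1) a Lie algebra over a field contains every finite-dimensional nilpotent Lie algebra after some Artinian extension of scalars if and only if it satisfies no identity, (2) every finite $p$-group occurs for a suspension of finite type unless that suspension is $p$-locally a sphere or a point, and (3) every finitely generated torsion-free nilpotent group occurs for a simply connected finite complex unless that complex is rationally elliptic.
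\end{abstract}

\maketitle

\tableofcontents

\section{Groups of maps into a loop space}
Fix a simply connected pointed space $P$ of finite type. For every finite connected pointed complex $X$, composition of loops makes $[X,\Omega P]$ a finitely generated group, whose elements are families of loops parametrized by $X$. If $X$ is a sphere, the group is abelian. If $X$ is a product of spheres, its commutators record Samelson products. In general one may think of it as the group of points of $\Omega P$ with coefficients in a nilpotent ring, the reduced cohomology of $X$. Accordingly, G.~W.~Whitehead \cite{Wh} proved that $[X,\Omega P]$ is nilpotent. Our subject is the converse problem: \emph{given $P$, which nilpotent groups are subgroups of some $[X,\Omega P]$?}

Earlier work has mostly measured these groups by their nilpotency class, following Berstein and Ganea \cite{BG}. The class is bounded for loop spaces of spheres \cite{BG,Sn} and, by a theorem of Hopkins \cite{Hop}, for finite loop spaces with torsion-free homology. Rao \cite{Rao} showed that it is unbounded for compact Lie groups with torsion in their homology. F.~Cohen \cite{Coh} constructed explicit subgroups when $P$ is a suspension, and Papadima and Suciu \cite{PS} gave a rational description when $X$ is the loop space of a sphere.

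These results tell us when a commutator is essential. To embed a prescribed group, one must make certain words essential and other words null \emph{on the same complex}. The second requirement is the hard one. For $P=S^3\vee S^3$, the rational Samelson products form a free Lie algebra, in which commuting elements are proportional, so there seems to be no room for relations. We have not seen the problem posed in print in this form, and we know of no earlier solution for any finite complex whose loop space is not homotopy nilpotent. We shall find that the nilpotent coefficients supply all the room one needs.

\begin{dfn}
A group \emph{occurs in $\Omega P$} if it is isomorphic to a subgroup of $[X,\Omega P]$ for some finite connected pointed complex $X$.
\end{dfn}

It is convenient to treat the prime fields one at a time.

\begin{dfn}\label{dfn:kgroup}
An \emph{$\FF_p$-group} is a finite $p$-group. A \emph{$\QQ$-group} is a finitely generated torsion-free nilpotent group.
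\end{dfn}

\begin{ntn}\label{ntn:UT}
For a field $\kk$, write $\ZZ_\kk$ for the image of $\ZZ$ in $\kk$. Write $\UT_{m+1}(\ZZ_\kk)$ for the group of upper unitriangular matrices of size $m+1$ over $\ZZ_\kk$, and $\fn_{m+1}(\kk)$ for the Lie algebra of strictly upper triangular matrices over $\kk$. Group commutators are written $(g,h)=ghg^{-1}h^{-1}$.
\end{ntn}

\begin{rec}\label{rec:groups}
We use the following standard facts; see \cite{Hall}. If $\kk$ is a prime field, then every $\kk$-group embeds in some $\UT_{m+1}(\ZZ_\kk)$. A finitely generated nilpotent group is residually finite and has finite torsion subgroup, so it embeds in a finite product of a $\QQ$-group and of $\FF_p$-groups.

The group $\UT_{m+1}(\ZZ_\kk)$ is presented by the elementary matrices $e_{ij}$ for $i<j$, subject to the relations
\[(e_{ij},e_{jl})=e_{il},\qquad (e_{ij},e_{hl})=1\quad\text{if $j\neq h$ and $l\neq i$},\]
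together with $e_{ij}^p=1$ in characteristic $p$. Its centre is generated by $e_{1,m+1}$. A homomorphism out of a nilpotent group or Lie algebra is injective as soon as it is injective on the centre.
\end{rec}

\begin{nul}
We shall therefore embed unitriangular groups. The algebra that makes this possible is Pr.~\ref{prp:ladder}, which also yields the embedding theorem for Lie algebras, Th.~\ref{thm:lie}. The answer for suspensions is Th.~\ref{thm:susp}, and the torsion-free answer for all simply connected finite complexes is Th.~\ref{thm:finite}.
\end{nul}


\section{Examples of restrictions}
We begin with the spaces for which few groups occur. They will turn out to be the only exceptions to our theorems.

\begin{rec}\label{rec:loc}
For a prime field $\kk$, let $P_\kk$ denote the localization of $P$ at the characteristic of $\kk$. For finite $X$, the map $[X,\Omega P]\to[X,\Omega P_\kk]$ is the corresponding localization of nilpotent groups \cite{HMR}. In particular it is injective on every subgroup that is a $\kk$-group.
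\end{rec}

\begin{exm}\label{exm:sphere}
The fourfold commutator map of $\Omega S^n$ is null \cite{BG,Sn}. Hence if $P_\kk$ is a point or a local sphere, then every $\kk$-group that occurs in $\Omega P$ has class at most $3$.
\end{exm}

\begin{exm}\label{exm:elliptic}
Assume that $\pi_i(\Omega P)\otimes\QQ=0$ for $i>N$. Then $\Omega P_\QQ$ is a product of Eilenberg--Mac Lane spaces of degrees at most $N$, whereas the reduced homology of its $(N+1)$-fold smash power begins in degree at least $N+1$. So the $(N+1)$-fold commutator map is null, and every $\QQ$-group that occurs in $\Omega P$ has class at most $N$.
\end{exm}

\begin{nul}\label{nul:products}
In the other direction, a finite product of groups that occur in $\Omega P$ also occurs, since $[X\vee X',\Omega P]\cong[X,\Omega P]\times[X',\Omega P]$.
\end{nul}


\section{Ladders}
The Lie algebra $\fn_{m+1}(\kk)$ has $m$ generators, and any two of them commute unless they are neighbours. We want elements with this property in $A\otimes\fg$, where $\fg$ is a given Lie algebra and $A$ is a commutative ring of our choosing. A single tensor over $\fg$ will determine both the ring and the elements.

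\begin{ntn}\label{ntn:beta}
Through \S\ref{sec:lie}, the field $\kk$ is arbitrary and Lie algebras are ungraded. For a Lie algebra $\fg$ and for $1\leq i<j\leq r$, let
\[\beta_{ij}\colon\fg^{\otimes r}\to\fg^{\otimes(r-1)}\]
be the map that replaces the factor $c_i$ of $c_1\otimes\dots\otimes c_r$ by $[c_i,c_j]$ and deletes the factor $c_j$.
\end{ntn}

\begin{dfn}\label{dfn:ladder}
A \emph{ladder} of length $m$ in $\fg$ is a sequence of tensors $t_r\in\fg^{\otimes r}$, for $1\leq r\leq m$, such that
\[\beta_{ij}t_r=\begin{cases}t_{r-1}&\text{if $j=i+1$,}\\ 0&\text{if $j>i+1$.}\end{cases}\]
The element $t_1\in\fg$ is the \emph{foot} of the ladder.
\end{dfn}

\begin{cnstr}\label{cnstr:ring}
Let $t\in\fg^{\otimes m}$ be nonzero, and choose a finite-dimensional subspace $V\subset\fg$ with $t\in V^{\otimes m}$. Put $\widetilde A=(\kk\oplus V^*)^{\otimes m}$, where each copy of $V^*$ has square zero. This ring is graded by $\ZZ^m$. Let $\varphi\colon\widetilde A\to\kk$ be evaluation at $t$ in degree $(1,\dots,1)$ and zero in all other degrees. Set
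\[A_t=\widetilde A/\{a\mid\varphi(a\widetilde A)=0\}.\]
This is a finite-dimensional commutative local $\kk$-algebra, to which $\varphi$ descends. Let $x_i\in A_t\otimes\fg$ be the canonical element of $V^*\otimes V$, with $V^*$ placed in the $i$-th factor. These elements have the following properties.
\begin{enumerate}
\item The coefficients of $x_i$ generate an ideal of square zero.
\item For every multilinear map $f$ on $\fg^m$, we have $(\varphi\otimes1)f(x_1,\dots,x_m)=f(t)$. Moreover $\varphi\otimes1$ kills any monomial expression in which some $x_i$ is repeated or absent.
\item If $\beta_{ij}t=0$, then $[x_i,x_j]=0$.
\end{enumerate}
The first two are immediate. For the third, let $\lambda\in\fg^*$, and multiply the coefficient $(1\otimes\lambda)[x_i,x_j]$ by one linear form from each of the other $m-2$ copies of $V^*$. The value of $\varphi$ on this product is a contraction of $\beta_{ij}t$, so it vanishes. Products with other homogeneous elements have the wrong degree. Hence the coefficient is zero in $A_t$.
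\end{cnstr}

\begin{lem}\label{lem:matrix}
Let $(t_1,\dots,t_m)$ be a ladder in $\fg$ with nonzero foot, and apply Cnstr.~\ref{cnstr:ring} to $t_m$ to obtain $A$, $\varphi$, and $x_1,\dots,x_m$. For $1\leq i<j\leq m+1$, define $x_{ij}$ by $x_{i,i+1}=x_i$ and $x_{i,j+1}=[x_{ij},x_j]$.
\begin{enumerate}
\item We have $(\varphi\otimes1)x_{1,m+1}=t_1$.
\item Sending the matrix units to the $x_{ij}$ defines an embedding $\fn_{m+1}(\kk)\to A\otimes\fg$.
\item The rule $e_{ij}\mapsto1+x_{ij}$ defines a homomorphism from $\UT_{m+1}(\ZZ_\kk)$ to the group of grouplike elements of the Hopf $A$-algebra $A\otimes U\fg$.
\end{enumerate}
\begin{proof}
The left-hand side of (1) is obtained by applying $\beta_{12}$ to $t_m$ a total of $m-1$ times, so it equals $t_1$.

For (2), note that $x_{ij}$ involves exactly $x_i,\dots,x_{j-1}$. If the index intervals of $x_{ij}$ and $x_{hl}$ overlap, then their bracket vanishes by Cnstr.~\ref{cnstr:ring}(1). If the intervals are separated by a gap, then it vanishes by Cnstr.~\ref{cnstr:ring}(3). Finally, $[x_{ij},x_{jl}]=x_{il}$ by induction on $l$, using the Jacobi identity and the equation $[x_{ij},x_l]=0$ for $l>j$. Thus we have a homomorphism, and by (1) it is injective on the centre.

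For (3), let $x,y\in A\otimes\fg$ each have coefficients in an ideal of square zero. Then $1+x$ is grouplike, $(1+x)^c=1+cx$ for all $c\in\ZZ$, and $(1+x,1+y)=1+[x,y]$. So the relations of Rec.~\ref{rec:groups} follow from (2).
\end{proof}
\end{lem}

\begin{wrn}
In a free Lie algebra, the tensor $t_m$ of a ladder with nonzero foot cannot have the form $c_1\otimes\dots\otimes c_m$ once $m\geq4$. Indeed, $c_i$ and $c_j$ would commute, hence be proportional, whenever $|i-j|\geq2$. This forces all the $c_i$ to be proportional.
\end{wrn}


\section{A technical result: ladders in free Lie algebras}
Long ladders exist in free Lie algebras nevertheless. All three of our theorems rest on this fact.

\begin{ntn}\label{ntn:free}
Let $F_n$ be the free Lie algebra over $\kk$ on $y_1,\dots,y_n$. Let $\MM_n^r\subset F_n^{\otimes r}$ be the subspace of total degree $1$ in each $y_\alpha$. Thus $\MM_n^1$ is the space of multilinear Lie polynomials, which has dimension $(n-1)!$ \cite{Reu}.
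\end{ntn}

\begin{prp}\label{prp:ladder}
For every $m\geq1$, there exist an integer $n$ and a ladder $(t_1,\dots,t_m)$ in $F_n$ with $t_r\in\MM_n^r$ and $t_1\neq0$.
\end{prp}

The obstruction to lengthening a ladder is a homology class. We first show that this class becomes torsion when we adjoin commuting derivations that rescale the generators independently. We then use a counting argument to imitate these derivations inside a larger free Lie algebra.

\begin{ntn}\label{ntn:complex}
Fix $m\geq2$, and let $\mathfrak{u}$ be the augmentation ideal of the ring $\kk[u_1,\dots,u_m]/(u_1^2,\dots,u_m^2)$. For a Lie algebra $\fg$, let $C(\fg)$ be the part of the Chevalley--Eilenberg chain complex $\Lambda(\fg\otimes\mathfrak{u})$ that has degree $1$ in each $u_i$. We index it so that $C^q(\fg)\subset\Lambda^{m-q}$. Then $C^q(\fg)$ is a sum of copies of $\fg^{\otimes(m-q)}$, one for each partition of $\{1,\dots,m\}$ into $m-q$ blocks.

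We choose signs so that the first differential is $t\mapsto(\beta_{ij}t)_{i<j}$. A partition into $m-2$ blocks contains either two pairs or one triple. Correspondingly, a family $z=(z_{ij})\in C^1(\fg)$ is a cycle if and only if the following conditions hold.
\begin{enumerate}
\item For disjoint pairs $\{i,j\}$ and $\{h,l\}$, bracketing the factors of $z_{ij}$ that were originally numbered $h,l$ gives the same result as bracketing the factors of $z_{hl}$ that were originally numbered $i,j$.
\item For $i<j<l$, we have the Jacobi relation $\beta_{i,l-1}z_{ij}=\beta_{ij}z_{jl}+\beta_{ij}z_{il}$.
\end{enumerate}
We use the same notation for a Lie algebra over a commutative $\kk$-algebra $R$, with all tensor and exterior powers taken over $R$.
\end{ntn}

\begin{cnstr}\label{cnstr:borel}
Fix $n$. Let $R$ be the polynomial ring over $\kk$ on the entries of a matrix $(s_{e\alpha})$ with rows $e=1,2,\dots$ and columns $\alpha=1,\dots,n$. Let $I\subset R$ be the ideal generated by the $n\times n$ minors. Let $\fa$ be the abelian Lie algebra with basis $a_1,a_2,\dots$, and form the Lie $R$-algebra
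\[\fb=(R\otimes\fa)\ltimes(R\otimes F_n),\qquad[a_e,y_\alpha]=s_{e\alpha}y_\alpha.\]
\end{cnstr}

\begin{lem}\label{lem:torsion}
Let $z\in C^1(F_n)$ be a cycle with all $z_{ij}\in\MM_n^{m-1}$. There is an integer $N\geq1$ with the following property. For each $q\in I^N$, the cycle $qz$ is the boundary of an element of $C^0(\fb)$ that has degree $1$ in each $y_\alpha$.
\begin{proof}
Let $K\subset C(\fb)$ be the $R$-span of those exterior products that have degree $1$ in each $y_\alpha$ and in which every factor from $\fa\otimes\mathfrak{u}$ has the form $a_e\otimes u_i$. Since $[\fb,\fb]\subset R\otimes F_n$, this is a subcomplex, and it contains $z$. Call an $R$-module \emph{negligible} if a power of $I$ kills it. Negligible modules are closed under subquotients and extensions. It suffices to show that $H^1(K)$ is negligible.

Filter $K$ by the number $j$ of factors from $F_n\otimes\mathfrak{u}$, so that $1\leq j\leq n$. On the associated graded complex, the only brackets that remain are those between $\fa$ and $F_n$. Choose a multihomogeneous basis of $F_n$. The associated graded complex is then a finite direct sum of complexes $K_b$. These are indexed by the sets $b=\{b_1,\dots,b_j\}$ of basis elements that between them involve each $y_\alpha$ exactly once. Let $S_l$ be the set of those $\alpha$ for which $y_\alpha$ appears in $b_l$.

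For a subset $J\subset\{1,\dots,j\}$, consider the complex
\[T_J=\big(R\otimes\fa\xrightarrow{\ \partial\ }R^J\big),\qquad\partial a_e=\Big(\sum_{\alpha\in S_l}s_{e\alpha}\Big)_{l\in J},\]
in degrees $0$ and $1$. A basis element of $T_J^{\otimes m}$ assigns to each $i\in\{1,\dots,m\}$ either some $a_e$ or some $l\in J$. A basis element of $K_b$ attaches each $u_i$ either to some $a_e$ or to some $b_l$, and every $b_l$ must receive at least one $u_i$. So, after a change of signs in the basis, $K_b[-j]$ is the subcomplex of $T_{\{1,\dots,j\}}^{\otimes m}$ spanned by the assignments that use every $l$. Alternating sums of projections therefore give a sequence of complexes
\[0\to K_b[-j]\to T_{\{1,\dots,j\}}^{\otimes m}\to\bigoplus_{|J|=j-1}T_J^{\otimes m}\to\cdots\to T_\varnothing^{\otimes m}\to0.\]
It is exact, because an assignment that uses exactly the set $J_0$ appears in exactly the terms with $J\supset J_0$. Hence $H^1(K_b)=H^{j+1}(K_b[-j])$ is built by extensions from subquotients of the modules $H^i(T_J^{\otimes m})$ with $i\geq1$.

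We claim that $I^m$ kills these modules. The differential $\partial$ is the composite of the map $R\otimes\fa\to R^n$ given by $(s_{e\alpha})$ and a surjection $R^n\to R^J$. So for each $n\times n$ minor $\Delta$, Cramer's rule provides a map $h\colon R^J\to R\otimes\fa$ with $\partial h=\Delta$. Thus multiplication by $\Delta$ on $T_J$ is homotopic to a chain map that vanishes in degree $1$. Tensoring $m$ such maps, we see that any product of $m$ minors acts on $T_J^{\otimes m}$, up to homotopy, by a map that vanishes in all positive degrees. This proves the claim, and with it the lemma.
\end{proof}
\end{lem}

\begin{ntn}\label{ntn:q}
Call $q\in R$ \emph{$\nu$-linear} if it is a linear combination of monomials of the form $s_{1,\alpha(1)}\cdots s_{\nu,\alpha(\nu)}$. For every Lie algebra $\fg$, such a polynomial determines a linear map
\[\widetilde q\colon\fg^{\otimes\nu}\to(U\fg)^{\otimes n}.\]
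The displayed monomial sends $c_1\otimes\dots\otimes c_\nu$ to the tensor whose $\alpha$-th factor is the product, in increasing order of $e$, of those $c_e$ with $\alpha(e)=\alpha$.
\end{ntn}

\begin{lem}\label{lem:count}
Let $q$ be nonzero and $\nu$-linear, with $\nu\geq1$. Then there exist an integer $n'$ and a tensor $\tau\in\MM_{n'}^\nu$ such that $\widetilde q(\tau)\neq0$ and $\beta_{ij}\tau=0$ for all $i<j$.
\begin{proof}
A multihomogeneous basis of $F_{n'}$ gives a basis of $\MM_{n'}^\nu$ consisting of tensors $c=c_1\otimes\dots\otimes c_\nu$ with distinct factors. The symmetric group $\Sigma_\nu$ permutes this basis freely. The Poincar\'e--Birkhoff--Witt symbol of $\widetilde q(c)$ in $\Sym(F_{n'})^{\otimes n}$ is obtained from $q$ by renaming variables: $s_{e\alpha}$ becomes $c_e$, placed in the $\alpha$-th factor. So this symbol is nonzero, and the symbols of tensors in different orbits have no monomial in common. Consequently the rank of $\widetilde q$ on $\MM_{n'}^\nu$ is at least $\dim\MM_{n'}^\nu/\nu!$.

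If the lemma failed, then $\widetilde q$ would vanish on the common kernel of the $\beta_{ij}$, and we would have
\[\frac1{\nu!}\dim\MM_{n'}^\nu\leq\binom\nu2\dim\MM_{n'}^{\nu-1}\qquad\text{for all $n'$.}\]
Now $\sum_{n'}\dim\MM_{n'}^r\,x^{n'}/n'!=\ell(x)^r$, where $\ell(x)=\sum_{i\geq1}x^i/i$. It would follow that $\ell(x)\leq\nu!\binom\nu2$ for all $0<x<1$. But $\ell(x)=-\log(1-x)$ is unbounded on that interval.
\end{proof}
\end{lem}

We can now lengthen ladders one step at a time.

\begin{proof}[Proof of Pr.~\ref{prp:ladder}]
For $m=1$, take $n=1$ and $t_1=y_1$. Now let $m\geq2$, and let $(t_1,\dots,t_{m-1})$ be a ladder of the required kind in $F_n$.

Put $z_{i,i+1}=t_{m-1}$, and put $z_{ij}=0$ for $j>i+1$. We check the conditions of Nt.~\ref{ntn:complex}. In (1), both sides equal $t_{m-2}$ if both pairs are consecutive. Otherwise both sides vanish, since merging a consecutive pair never makes a disjoint nonconsecutive pair consecutive. In (2), both sides equal $t_{m-2}$ if $l=j+1=i+2$, and otherwise both vanish. So $z$ is a cycle.

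Take $N$ from Lm.~\ref{lem:torsion}, and put $\nu=nN$. Divide the first $\nu$ rows of $(s_{e\alpha})$ into $N$ square blocks, and let $q$ be the product of their determinants. Then $q$ is a nonzero $\nu$-linear element of $I^N$. Hence there is an element $t'\in C^0(\fb)$, of degree $1$ in each $y_\alpha$, with $\beta_{ij}t'=qz_{ij}$ for all $i<j$.

Take $n'$ and $\tau$ from Lm.~\ref{lem:count}. We identify $F_{n'}$ with the subalgebra $F'$ of $F=F_{n+n'}$ generated by the last $n'$ generators. Cnstr.~\ref{cnstr:ring}, applied to $\tau$, gives a ring $A$, a functional $\varphi$, and commuting elements $x_1,\dots,x_\nu\in A\otimes F'$. Put $x_e=0$ for $e>\nu$.

For $\alpha\leq n$, let $\delta_{e\alpha}$ be the $A$-linear derivation of $A\otimes F$ that sends $y_\alpha$ to $[x_e,y_\alpha]$ and kills the other generators. These derivations kill every $x_e$, and they commute with one another because the $x_e$ do. Extended by the Leibniz rule, they make $A\otimes F^{\otimes r}$ an $R$-module on which $s_{e\alpha}$ acts as $\delta_{e\alpha}$. The maps $\beta_{ij}$ are $R$-linear for this structure.

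Let $\rho$ be the $R$-linear map to $A\otimes F^{\otimes r}$, defined on the part of $R\otimes(\fa\oplus F_n)^{\otimes r}$ of degree $1$ in each $y_\alpha$, that replaces each $a_e$ by $x_e$. We claim that $\rho$ commutes with every $\beta_{ij}$. This is clear when both factors lie in $F_n$, and it holds when both lie in $\fa$ because the $x_e$ commute. Suppose that the factors are $a_e$ and a multihomogeneous element $b\in F_n$, involving the generators indexed by $S$. Then
\[[a_e,b]=\sum_{\alpha\in S}s_{e\alpha}b\qquad\text{and}\qquad[x_e,b]=\sum_{\alpha\in S}\delta_{e\alpha}b.\]
For $\alpha\in S$, the derivation $\delta_{e\alpha}$ kills every other factor of the tensor. This proves the claim.

By Cnstr.~\ref{cnstr:ring}(2), the map $(\varphi\otimes1)\rho$ takes values in $\MM_{n+n'}^r$. Define
\[\theta\colon\MM_n^r\to\MM_{n+n'}^r,\qquad\theta(v)=(\varphi\otimes1)\rho(qv).\]
These maps commute with the $\beta_{ij}$, and therefore
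\[\big(\theta t_1,\dots,\theta t_{m-1},(\varphi\otimes1)\rho(t')\big)\]
is a ladder of length $m$.

It remains to see that its foot is nonzero. Write $\widetilde q(\tau)=\sum w_1\otimes\dots\otimes w_n$ in $(UF')^{\otimes n}$. By Cnstr.~\ref{cnstr:ring}(2) again,
\[\theta t_1=\sum t_1\big(\ad(w_1)y_1,\dots,\ad(w_n)y_n\big).\]
By Lazard elimination \cite[\S0.3]{Reu}, the elements $\ad(w)y_\alpha$ freely generate a Lie subalgebra of $F$, where $\alpha\leq n$ and $w$ runs over the words in the generators of $F'$. So the substitution map $(UF')^{\otimes n}\otimes\MM_n^1\to F$ is injective. Since $\widetilde q(\tau)\neq0$ and $t_1\neq0$, we conclude that $\theta t_1\neq0$.
\end{proof}


\section{Nilpotent subalgebras after extension of scalars}\label{sec:lie}
By the theorem of Shirshov and Witt, every subalgebra of a free Lie algebra over a field is free. Over Artinian rings the situation could hardly be more different.

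\begin{thm}\label{thm:lie}
For a Lie algebra $\fg$ over a field $\kk$, the following are equivalent.
\begin{enumerate}
\item $\fg$ satisfies no nontrivial polynomial identity.
\item Every finite-dimensional nilpotent Lie algebra over $\kk$ embeds in $A\otimes\fg$ for some finite-dimensional commutative local $\kk$-algebra $A$.
\end{enumerate}
In particular, {\rm(2)} holds for the free Lie algebra on two generators.
\begin{proof}
If $\fg$ satisfies a nontrivial identity, then linearization gives a nontrivial multilinear one. This passes to every $A\otimes\fg$, but it fails in a free nilpotent Lie algebra of large rank and class. So (2) implies (1).

Assume (1). By Birkhoff's theorem \cite{Bir}, a finite-dimensional nilpotent Lie algebra embeds in some $\fn_{m+1}(\kk)$. Take a ladder of length $m$ from Pr.~\ref{prp:ladder}. Its foot is not an identity of $\fg$, so some homomorphism $F_n\to\fg$ carries it to a ladder with nonzero foot. Now apply Lm.~\ref{lem:matrix}(2).
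\end{proof}
\end{thm}


\section{From ladders to maps}
A finite presentation of a group has a universal solution in any loop space, namely the homotopy fibre of the map given by the relators. The question is whether a given word remains essential on this fibre. A ladder provides a cohomology class that shows that it does. From now on $\kk$ is a prime field.

\begin{rec}\label{rec:EM}
Let $Y\to Y'$ be a map of simply connected spaces of finite type, with homotopy fibre $Z$. The Eilenberg--Moore spectral sequence \cite{Smi}, with coefficients in $\kk$, has the form
\[E_2^{-s,t}=\Tor^{H^*Y'}_{s,t}(H^*Y,\kk)\Longrightarrow H^{t-s}Z,\qquad d_r\colon E_r^{-s,t}\to E_r^{-s+r,\,t-r+1}.\]
Its edge map $H^*Y\to E_2^{0,*}\to E_\infty^{0,*}\subset H^*Z$ is restriction to the fibre.
\end{rec}

\begin{prp}\label{prp:realize}
Let $(t_1,\dots,t_m)$ be a ladder in $F_n$ as in Pr.~\ref{prp:ladder}, and let $D>n+2$ be even. Let $B$ be a pointed space. Assume that $\eta_1,\dots,\eta_n\in H_D(\Omega B;\kk)$ are Hurewicz images of elements of $\pi_D(\Omega B)$, and that
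\[t_1(\eta_1,\dots,\eta_n)\neq0\]
in the Pontryagin algebra. Then $\UT_{m+1}(\ZZ_\kk)$ embeds in $[X,\Omega B]$ for some finite connected complex $X$.
\begin{proof}
Let $G$ be the loop space of a wedge of $n$ copies of $S^{D+1}$. By the Bott--Samelson theorem, $H_*(G;\kk)$ is the Hopf algebra $UF_n$, with generators in degree $D$. The given homotopy classes define a loop map $f\colon G\to\Omega B$ with $f_*y_\alpha=\eta_\alpha$. Choose $\xi\in H^{nD}(\Omega B;\kk)$ with $\langle f^*\xi,t_1\rangle\neq0$.

Let $\mathcal{I}$ and $\mathcal{R}$ be the finite sets of generators and relators in Rec.~\ref{rec:groups}. Every word $w$ in the generators defines a map $w\colon G^{\mathcal{I}}\to G$. Let $Z$ be the homotopy fibre of the map $G^{\mathcal{I}}\to G^{\mathcal{R}}$ defined by the relators. The projections $Z\to G$ satisfy the relations up to homotopy, so they define a homomorphism $\UT_{m+1}(\ZZ_\kk)\to[Z,G]$.

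By Lm.~\ref{lem:matrix}(3), we have grouplike elements $1+x_{ij}\in A\otimes UF_n$ that satisfy the same relations. Pairing with their tensor product is a homomorphism of ungraded rings
\[\ev\colon H^*(G^{\mathcal{I}};\kk)\to A.\]
For each word $w$, the composite $\ev\circ\,w^*$ is the pairing with the value of $w$ on these grouplike elements. Hence $\ev$ kills the image of $H^{>0}(G^{\mathcal{R}};\kk)$, and so it factors through the term $E_2^{0,*}$ of Rec.~\ref{rec:EM}. Let $w=e_{1,m+1}^c$, where the integer $c$ is nonzero in $\kk$. By Lm.~\ref{lem:matrix}(1),
\[\varphi\big(\ev(w^*f^*\xi)\big)=c\,\langle f^*\xi,t_1\rangle\neq0.\]
Thus $w^*f^*\xi$ is nonzero in $E_2^{0,nD}$.

No differential hits this group. The cohomology of $G$ lies in degrees divisible by $D$, so the bar construction shows that $E_2^{-s,t}$ vanishes unless $D$ divides $t$ and $t\geq sD$. A nonzero differential from $E_s^{-s,nD+s-1}$ with $s\geq2$ would therefore require $s=jD+1$ for some $j\geq1$, and $n+j\geq jD+1$. This is impossible, since $D>n$. So $w^*f^*\xi$ is nonzero in $H^{nD}(Z;\kk)$.

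The space $Z$ is simply connected and of finite type. Let $X$ be the $nD$-skeleton of a CW model with finite skeleta. Restriction to $X$ is injective on $H^{nD}$. Consequently the composite
\[\UT_{m+1}(\ZZ_\kk)\to[Z,G]\to[X,\Omega B]\]
is injective on the centre, and hence injective.
\end{proof}
\end{prp}


\section{Suspensions}
For suspensions, Ex.~\ref{exm:sphere} describes the only obstruction, both rationally and at each prime.

\begin{thm}\label{thm:susp}
Let $W$ be a connected pointed complex of finite type, and let $\kk$ be a prime field.
\begin{enumerate}
\item If $\dim\widetilde H_*(W;\kk)\geq2$, then every $\kk$-group occurs in $\Omega\Sigma W$.
\item Otherwise, every $\kk$-group that occurs in $\Omega\Sigma W$ has class at most $3$.
\end{enumerate}
\end{thm}

\noindent The algebra $H_*(\Omega\Sigma W;\kk)$ is the tensor algebra on $V=\widetilde H_*(W;\kk)$. We need to know that enough of its elements are \emph{spherical}, by which we mean scalar multiples of Hurewicz images. Graded commutators of spherical classes are spherical, as they come from Samelson products.

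\begin{lem}\label{lem:spherical}
If $\dim V\geq2$, then there are linearly independent homogeneous elements $a,b\in V$ such that $a$ and $(\ad a)^3b$ are spherical.
\begin{proof}
We may localize at the characteristic of $\kk$. Write $G$ for the localization of $\Omega\Sigma W$, and let $d$ be the least degree in which $V$ is nonzero. By the Hurewicz theorem, every element of $V_d$ is spherical. If $\dim V_d\geq2$, we are done.

Otherwise $\pi_d(G)$ is a cyclic module. Let $\gamma\colon S^d\to G$ be a generator, with Hurewicz image $a$. The localization of $S^{3d}\wedge W$ is simply connected, so it has a minimal cell structure, whose cells form a basis of its $\kk$-homology. Let $C$ be the subcomplex formed by the bottom cell $S^{4d}$ and one cell of the next lowest dimension. Let $b\in V$ be the class carried by the second cell.

Taking the commutator with $\gamma$ three times gives a map $S^{3d}\wedge G\to G$, which we restrict to $C$. By the Hurewicz theorem, the composite $S^{4d}\to C\to S^{3d}\wedge G$ is a multiple of $1\wedge\gamma$. So on $S^{4d}$ our map is a multiple of the fourfold Samelson product of $\gamma$, which is null by Ex.~\ref{exm:sphere}. It therefore factors through the sphere $C/S^{4d}$, and the image of the top homology class of $C$ is spherical.

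We compute this image. Since $a$ is primitive, the commutator map sends $a\otimes x$ to $\sum[a,x']\chi(x'')$, where $\sum x'\otimes x''$ is the coproduct of $x$ and $\chi$ is the antipode. The reduced coproduct of $b$ is $c\,a\otimes a$ for some $c\in\kk$. Graded cocommutativity gives $c(1-(-1)^d)=0$, so $c[a,a]=0$. Thus the first commutator gives $[a,b]$. This class comes from a suspension, so it is primitive, and the same applies to the later commutators. The image is therefore $\pm(\ad a)^3b$.
\end{proof}
\end{lem}

\begin{proof}[Proof of Th.~\ref{thm:susp}]
In case (2), the space $(\Sigma W)_\kk$ is a point or a local sphere, and Ex.~\ref{exm:sphere} applies.

In case (1), fix $m$ and take a ladder in $F_n$ from Pr.~\ref{prp:ladder}. With $a$ and $b$ as in Lm.~\ref{lem:spherical}, the classes $v_i=(\ad a)^ib$ are spherical for $i\geq3$. They freely generate an associative subalgebra, because their lexicographically leading words $a^ib$ freely generate a monoid. Choose an even integer $N>2n+4$, and put
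\[\eta_\alpha=[v_{\alpha+2},v_{N-\alpha-2}]\qquad(1\leq\alpha\leq n).\]
These are spherical classes of the same even degree $D=N|a|+2|b|>n+2$. After rescaling, they are Hurewicz images. They are linearly independent quadratic expressions in the $v_i$, so they too freely generate an associative subalgebra. Hence $t_1(\eta_1,\dots,\eta_n)\neq0$. By Pr.~\ref{prp:realize}, the group $\UT_{m+1}(\ZZ_\kk)$ occurs. Since $m$ was arbitrary, Rec.~\ref{rec:groups} completes the proof.
\end{proof}

For the simplest spaces, this solves the problem completely.

\begin{cor}\label{cor:wedge}
Let $i,j\geq2$.
\begin{enumerate}
\item The groups that occur in $\Omega(S^i\vee S^j)$ are exactly the finitely generated nilpotent groups.
\item For a prime $p$ and an integer $r\geq1$, the groups that occur in the loop space of the Moore space $S^i\cup_{p^r}e^{i+1}$ are exactly the finite $p$-groups.
\end{enumerate}
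\begin{proof}
These groups occur by Th.~\ref{thm:susp}, Rec.~\ref{rec:groups}, and \ref{nul:products}. No others do, since the groups $[X,\Omega P]$ are finitely generated and nilpotent in the first case, and are finite $p$-groups in the second.
\end{proof}
\end{cor}

\begin{nul}
There are only countably many finitely generated nilpotent groups. Take the wedge of countably many copies of a complex for each of them. The result is a single countable complex $X$ for which $[X,\Omega(S^2\vee S^2)]$ contains every finitely generated residually nilpotent group.
\end{nul}


\section{Finite complexes}
For torsion-free groups we can dispense with the suspension hypothesis. The answer is then governed by the dichotomy of F\'elix, Halperin, and Thomas.

\begin{ntn}\label{ntn:L}
In this section $P$ is a simply connected finite complex, and $L$ is the graded Lie algebra $\pi_*(\Omega P)\otimes\QQ$. One calls $P$ \emph{rationally elliptic} if $L$ is finite-dimensional, and \emph{rationally hyperbolic} otherwise.
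\end{ntn}

\begin{thm}\label{thm:finite}
If $P$ is rationally hyperbolic, then every finitely generated torsion-free nilpotent group occurs in $\Omega P$. If $P$ is rationally elliptic, then the torsion-free groups that occur have bounded class.
\end{thm}

\noindent In order to use Pr.~\ref{prp:realize}, we must know that the foot of a ladder does not vanish on $L$. The Avramov--F\'elix conjecture, which predicts a free Lie subalgebra on two generators, would give this at once. We argue instead from the following three theorems.

\begin{rec}\label{rec:FHT}
Assume that $P$ is rationally hyperbolic.
\begin{enumerate}
\item The sums $\sum_{i\leq k}\dim L_i$ grow exponentially \cite{FHT82}, \cite[\S33]{FHT}. In particular the dimensions of the $L_k$ are unbounded.
\item $L$ has finite depth; that is, $\Ext^d_{UL}(\QQ,UL)\neq0$ for some $d$ \cite{FHJLT}, \cite[\S35]{FHT}.
\item Let $\fg$ be an ungraded Lie algebra over $\QQ$ that satisfies a nontrivial identity. Let $c_j$ be the dimension of $\MM_j^1$ modulo the identities of $\fg$. Then $\sum c_jx^j/j!$ is an entire function. This is a theorem of Razmyslov \cite{Raz}; see also \cite{Pet}.
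\end{enumerate}
A multilinear Lie polynomial acts on a graded Lie algebra by the Koszul sign rule. It acts as zero exactly when it is an identity of the Grassmann envelope, which is an ungraded Lie algebra. So (3) holds for graded Lie algebras as well.
\end{rec}

\begin{ntn}\label{ntn:cycle}
Assume that $P$ is rationally hyperbolic, and let $U^\vee$ be the graded dual of the left module $UL$. The groups in Rec.~\ref{rec:FHT}(2) are dual to the homology of the Chevalley--Eilenberg complex $U^\vee\otimes\Lambda(sL)$. Here $\Lambda$ and $\Sym$ both denote free graded-commutative algebras. The \emph{internal degree} of a chain is the sum of the degrees of its factors, ignoring suspensions.

Fix a cycle $\zeta\in U^\vee\otimes\Lambda^d(sL)$, of internal degree $\epsilon$, that is not a boundary. Fix $h$ so that in every term of $\zeta$ the factors from $L$ have total degree at most $h$. Let $\Xi$ be a homogeneous basis of $(UL)_{\leq h}$, acting on $L$ by the adjoint action.
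\end{ntn}

F\'elix, Halperin, and Thomas \cite{FHT02} used finite depth to force brackets with elements of high degree to be nonzero. We need a quantitative statement of this kind.

\begin{lem}\label{lem:expand}
There is a constant $C\geq1$ with the following property. For every $k>h-\epsilon$ and every subspace $E\subset L_k$ of dimension at least $d+1$, there exist $\sigma,\sigma'\in\Xi$ such that
\[\dim[\sigma E,\sigma'E]\geq(\dim E)^2/C.\]
\begin{proof}
Choose independent subspaces $E_0,\dots,E_d\subset E$, each of dimension $w=\lfloor\dim E/(d+1)\rfloor$. Let $S$ be the ordinary polynomial ring on $E_0^*\oplus\dots\oplus E_d^*$, placed in degree $0$. Let $x_i\in S\otimes L_k$ be the canonical element of $E_i^*\otimes E_i$. Let $A$ be the quotient of $S$ by the coefficients of all the brackets $[\sigma x_i,\sigma'x_j]$. If $\mu$ is the largest of the dimensions of the spaces $[\sigma E,\sigma'E]$, then $A$ is defined by at most $(d+1)^2|\Xi|^2\mu$ quadrics.

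We claim that there is an $r\geq2$, depending only on $d$ and $h$, such that
\[(\lambda_0\cdots\lambda_d)^r=0\text{ in }A\qquad\text{for all nonzero }\lambda_i\in E_i^*.\]
Grant this for the moment. In characteristic zero the $r$-th powers span $\Sym^r$, so the quadrics generate all of $S$ in multidegree $(r,\dots,r)$. Comparing dimensions gives
\[(w^r/r!)^{d+1}\leq(d+1)^2|\Xi|^2\mu\cdot\big((d+1)w\big)^{r(d+1)-2},\]
and the lemma follows.

To prove the claim, let $\fl$ be the graded Lie algebra obtained from $L$ by freely adjoining elements $\xi_0,\dots,\xi_d$ of degree $k$, and imposing the relations $[\sigma\xi_i,\sigma'\xi_j]=0$. It maps to $A\otimes L$ by $\xi_i\mapsto x_i$, so it acts on $A\otimes U^\vee$. Give each element of $L$ a \emph{weight} equal to its degree, and give the $\xi_i$ weight $0$. In weights at most $h$, the algebra $\fl$ agrees with the semidirect product of $L$ and the abelian ideal $\bigoplus_iUL\cdot\xi_i$.

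The chains whose factors from $\fl$ have total weight at most $h$ form a subcomplex $K\subset A\otimes U^\vee\otimes\Lambda(s\fl)$. It contains $\zeta$, and it maps to $A\otimes U^\vee\otimes\Lambda(sL)$. In the latter complex, $a\otimes\zeta$ is a boundary only if $a=0$. So it suffices to show that $(\lambda_0\cdots\lambda_d)^r$ kills the homology of $K$ in homological degree $d$ and internal degree $\epsilon$. In this bidegree, the factor from $U^\vee$ is dual to elements of degree at most
\begin{equation}\label{eq:bound}
h+dk-\epsilon<(d+1)k.\tag{$*$}
\end{equation}

Choose $\omega_i\in E_i$ with $\lambda_i(\omega_i)=1$. Extend the $\omega_i$, together with bases of the kernels of the $\lambda_i$, to a homogeneous basis of $L_{\geq k}$. Then $x_i-\lambda_i\omega_i$ involves none of $\omega_0,\dots,\omega_d$. Write $UL\cong U(L_{\geq k})\otimes U'$ as a left $U(L_{\geq k})$-module, with the Poincar\'e--Birkhoff--Witt basis on the first factor and the dual basis on $U^\vee$. Now pass to associated graded complexes four times in succession.
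\begin{enumerate}
\item Filter by weight. Afterwards, only the $\xi_i$ act on $A\otimes U^\vee$.
\item Filter by the number of factors from $sL$. Afterwards, no bracket terms remain in the differential.
\item Filter by the length of the monomial from $U(L_{\geq k})$ minus the number of factors $s\xi_i$. Afterwards, $\xi_i$ acts by the transpose of multiplication by $x_i$ in $A\otimes\Sym(L_{\geq k})$.
\item Filter by the number of letters in that monomial other than $\omega_0,\dots,\omega_d$. Afterwards, $\xi_i$ acts by the transpose of multiplication by $\lambda_i\omega_i$.
\end{enumerate}
These filtrations are finite in each bidegree. By \eqref{eq:bound}, their lengths in bidegree $(d,\epsilon)$ are bounded in terms of $d$ and $h$. Let $r\geq2$ bound the product of the four lengths. It now suffices to show that $\lambda_0\cdots\lambda_d$ kills the homology of the final complex in this bidegree.

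The final complex is a direct sum of shifted copies of $K_0\otimes_A\dots\otimes_AK_d$, where
\[K_i=A\otimes\Sym(\omega_i)^\vee\otimes\Lambda(s\xi_i).\]
The differential of $K_i$ is $\lambda_i$ times that of the Koszul complex $\Sym(\omega_i)^\vee\otimes\Lambda(s\xi_i)$. This Koszul complex has one-dimensional homology. It is spanned by $1^\vee\otimes s\xi_i$ if $k$ is even, and by $\omega_i^\vee\otimes1$ if $k$ is odd. So $K_i$ is the sum of one copy of $A$, on this class, and of complexes $A\xrightarrow{\lambda_i}A$.

It follows that $\lambda_0\cdots\lambda_d$ kills all the homology, apart from the summands that contain the product of these $d+1$ classes. If $k$ is even, those summands have homological degree at least $d+1$. If $k$ is odd, they involve $(\omega_0\cdots\omega_d)^\vee$, and \eqref{eq:bound} excludes them from bidegree $(d,\epsilon)$. This proves the claim.
\end{proof}
\end{lem}

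\begin{lem}\label{lem:noid}
If $P$ is rationally hyperbolic, then for every $D$, no nonzero multilinear Lie polynomial vanishes on $L_{>D}$.
\begin{proof}
Suppose that one does, and let $c_j$ be as in Rec.~\ref{rec:FHT}(3) for $L_{>D}$. Choose $k>\max(D,h-\epsilon)$ such that $w=\dim L_k$ is at least $\max(C,d+1)$. Starting from $E^{(0)}=L_k$, use Lm.~\ref{lem:expand} to choose subspaces $E^{(s+1)}=[\sigma_sE^{(s)},\sigma_s'E^{(s)}]$. With $j=2^s$, we obtain $\dim E^{(s)}\geq(w/C)^j$.

By the Leibniz rule, $E^{(s)}$ lies in the span of the values of multilinear Lie polynomials on lists
\[\ad(a_1)z_1,\ \dots,\ \ad(a_j)z_j.\]
Here the $z_i$ come from a basis of $L_k$, and the $a_i$ are words in a basis of $L_{\leq h}$ whose total length is at most $2hj$. The number of such tuples of words is at most $C_1^j$, for a constant $C_1$ that depends only on $h$ and $\dim L_{\leq h}$. We may list the $z_i$ in increasing order, and each list contributes a space of dimension at most $c_j$. Hence
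\[(w/C)^j\leq c_j\,C_1^j\binom{w+j-1}{j}.\]
By Rec.~\ref{rec:FHT}(1), we may let $w\to\infty$ with $j$ fixed. This gives $c_j/j!\geq(CC_1)^{-j}$ whenever $j$ is a power of $2$, which contradicts Rec.~\ref{rec:FHT}(3).
\end{proof}
\end{lem}

\begin{proof}[Proof of Th.~\ref{thm:finite}]
The elliptic case is Ex.~\ref{exm:elliptic}. Let $P$ be rationally hyperbolic. Fix $m$, take a ladder in $F_n$ over $\QQ$ from Pr.~\ref{prp:ladder}, and choose an even $D>n+2$. By Lm.~\ref{lem:noid}, there are classes $\gamma_\alpha\in\pi_{D+d_\alpha}(\Omega P)$, with $d_\alpha\geq1$, such that $t_1(\gamma_1,\dots,\gamma_n)\neq0$ in $L$.

We equalize their degrees by adding parameters. Put $Y=\prod_\alpha S^{d_\alpha}$ and $B=\Map(Y,P)$, pointed at the constant map. Let $\eta_\alpha\in\pi_D(\Omega B)$ be adjoint to the composite
\[S^D\wedge Y_+\longrightarrow S^D\wedge S^{d_\alpha}\xrightarrow{\ \gamma_\alpha\ }\Omega P.\]
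Consider a Samelson product in which each $\eta_\alpha$ appears once. It is adjoint to the collapse of $S^{nD}\wedge Y_+$ onto its top cell, followed by the corresponding Samelson product of the $\gamma_\alpha$. Permuting the spheres contributes exactly the Koszul sign. The collapse map has a section up to homotopy, because a product of spheres splits after one suspension. Hence $t_1(\eta_1,\dots,\eta_n)\neq0$ in $\pi_{nD}(\Omega B)\otimes\QQ$.

The rational Hurewicz map of a loop space is injective and carries Samelson products to commutators \cite{MM}. So Pr.~\ref{prp:realize} applies. It embeds $\UT_{m+1}(\ZZ)$ in
\[[X,\Omega B]\cong[X\wedge Y_+,\Omega P]\]
for some finite connected complex $X$. Since $X\wedge Y_+$ is finite and connected, and $m$ was arbitrary, the theorem follows from Rec.~\ref{rec:groups}.
\end{proof}


\appendix

\section{Notational glossary}
\begin{longtable}{lp{0.76\linewidth}}
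$A_t$, $\varphi$ & the local ring and the functional attached to a tensor $t$; see Cnstr.~\ref{cnstr:ring}.\\
$\fb$ & the free Lie algebra with generic rescaling derivations adjoined; see Cnstr.~\ref{cnstr:borel}.\\
$\beta_{ij}$ & the map that brackets the $i$-th and $j$-th factors of a tensor; see Nt.~\ref{ntn:beta}.\\
$C(\fg)$ & the complex that contains the obstruction to lengthening a ladder; see Nt.~\ref{ntn:complex}.\\
$F_n$ & the free Lie algebra on $y_1,\dots,y_n$; see Nt.~\ref{ntn:free}.\\
$I\subset R$ & the ideal of maximal minors of the generic matrix $(s_{e\alpha})$; see Cnstr.~\ref{cnstr:borel}.\\
$\kk$-group & a finite $p$-group if $\kk=\FF_p$, and a finitely generated torsion-free nilpotent group if $\kk=\QQ$; see Df.~\ref{dfn:kgroup}.\\
$L$ & the rational homotopy Lie algebra of $P$; see Nt.~\ref{ntn:L}.\\
$\MM_n^r$ & the multilinear part of $F_n^{\otimes r}$; see Nt.~\ref{ntn:free}.\\
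$\fn_{m+1}$, $\UT_{m+1}$ & the strictly upper triangular and the unitriangular matrices; see Nt.~\ref{ntn:UT}.\\
$P_\kk$ & the localization of $P$ at the characteristic of $\kk$; see Rec.~\ref{rec:loc}.\\
$\widetilde q$ & the linear map attached to a $\nu$-linear polynomial $q$; see Nt.~\ref{ntn:q}.\\
$(t_1,\dots,t_m)$ & a ladder with foot $t_1$; see Df.~\ref{dfn:ladder}.\\
$\ZZ_\kk$ & the image of $\ZZ$ in $\kk$; see Nt.~\ref{ntn:UT}.\\
\end{longtable}

\end{document}
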